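\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newenvironment{stmt}[1]{\par\bigskip\textsc{#1:} \itshape}{\par\bigskip}
\newcommand{\pf}[1]{\par\bigskip\textbf{Proof of #1:}}
\newcommand{\QED}{\textit{Q.E.D.}}
\newcommand{\fast}{\bar{\Delta}_{n}^{\ast}}

\begin{document}

\title{A Short Proof of Fast Remainder Rates\\ for Cross-Fit Spline Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fitting nuisance functions on separate subsamples can make the remainder of a
semiparametric estimator very small. Newey and Robins (2018) used this device
to estimate expected conditional covariances and partially linear projections
efficiently under minimal smoothness. We give a short proof of their theorem,
with the same remainder rate. The covariance estimator is a bilinear form whose
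matrix has a unit diagonal, annihilates the spline regressors on both sides,
has bounded norm, and differs from the identity by a matrix of low rank. These
facts reduce the remainder to four terms, one for each term of the rate. A
second short argument gives their rates for other average linear functionals,
and removes a logarithmic factor for the Haar plug-in estimator. Apart from
elementary probability and linear algebra, we use only the approximation rate
of splines and the scalar Bernstein inequality.

\bigskip
Keywords: Cross-fitting, double robustness, regression splines, bilinear forms.
\end{abstract}

\section{Introduction}

A semiparametric estimator often begins by fitting one or two regression
functions, and its accuracy depends on how much of the error in those fits is
passed on to the parameter of interest. Newey and Robins (2018), henceforth NR,
showed that very little is passed on when the fits are regression splines
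computed from separate subsamples. Their main result, Theorem 5, concerns the
doubly cross-fit doubly robust (DCDR) estimator of a partially linear
projection, which is a ratio of expected conditional covariances. It implies
efficiency under the minimal smoothness condition of Robins et al.\ (2009).

In this paper we prove that theorem without analyzing either fitted function.
We write the estimator in terms of a single $n\times n$ matrix and check four
properties of that matrix. Three are algebraic, and the fourth says that the
spline second moment matrices of the subsamples are comparable. One second
moment calculation then handles the numerator and the denominator, for all
folds at once. The proof in NR passes through their Lemmas 1, 6, and A2--A5 and
a separate analysis of the denominator. It also relies on the matrix law of
large numbers of Rudelson (1999) and on a uniform convergence rate for
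population least squares projections. Our proof of the main theorem needs none
of these.

We also prove the other four theorems of NR, which concern general average
linear functionals. Here the simplification comes from conditioning on the
values of the splines instead of on the covariates. For the Haar basis the
regression then becomes correctly specified. This replaces the matrix power
series and the index counting in Lemma A1 of NR, and lets us treat Haar and
higher order splines together.

The closest precedent for our main argument is the analysis of least squares in
the partially linear model by Donald and Newey (1994) and Cattaneo, Jansson,
and Newey (2018). The decomposition of a bilinear form that we use is theirs.
Removing bias by means of a zero diagonal, and the variance calculation that
goes with it, are familiar from jackknife instrumental variables; see Angrist,
Imbens, and Krueger (1999) and Chao et al.\ (2012). Kline, Saggio, and
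S{\o}lvsten (2020) use the idea for variance components, and Chao, Swanson, and
Woutersen (2023) combine it with partialling out covariates. Fisher and Fisher
(2023) compute the bias of the DCDR covariance estimator given the covariates
and note that a trace term vanishes, which corresponds to our unit diagonal.
What we add is that the DCDR matrix has every property needed to carry the
least squares argument through to the full remainder rate.

Another proof for the expected conditional covariance is given by McClean et
al.\ (2024). They combine a general expansion, a spectral radius bound, and
bounds on the pointwise bias, variance, and covariance of the fitted values.
That route is longer, but it also covers nearest neighbors and local
polynomials, which we do not consider. McGrath and Mukherjee (2022) obtain
upper and lower bounds for related estimators based on wavelet projections.

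Section 2 explains the bilinear form and Section 3 lists the estimators and
assumptions. Sections 4, 5, and 6 treat the plug-in estimator, the partially
linear projection, and the general DCDR estimator. Proofs are in the Appendix,
which starts with the complete proof of the main theorem.

It will help to record the form that the results take. With i.i.d.\ data
$z_{1},\ldots,z_{n}$ and $K$ spline terms, let $K^{-\zeta_{\gamma}}$ and
$K^{-\zeta_{\alpha}}$ be the approximation rates of the two nuisance functions.
The aim is to show that an estimator $\tilde{\beta}$ of $\beta_{0}$, with
influence function $\psi$, satisfies
\begin{equation}
\sqrt{n}(\tilde{\beta}-\beta_{0})=\frac{1}{\sqrt{n}}\sum_{i=1}^{n}\psi(z_{i})
+O_{p}(\fast),\quad
\fast=\sqrt{n}K^{-\zeta_{\gamma}-\zeta_{\alpha}}+K^{-\zeta_{\gamma}}
+K^{-\zeta_{\alpha}}+\sqrt{\frac{K}{n}}. \label{goal}
\end{equation}
For the partially linear projection this holds as written. For other
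functionals the bounds have additional terms, as they do in NR.

\section{Cross-Fitting and Bilinear Forms}

The idea is clearest for the expected conditional covariance
$E[Cov(a_{i},y_{i}|x_{i})]$ of two scalars. Let $\mu_{0}(x)=E[a_{i}|x_{i}=x]$
and $\gamma_{0}(x)=E[y_{i}|x_{i}=x]$. Let $p(x)$ be a $K\times1$ vector of
regressors, $P$ the $n\times K$ matrix with rows $p(x_{i})^{T}$, and
$X=(x_{1},\ldots,x_{n})$. Throughout, $\|\cdot\|$ is the Euclidean or operator
norm, $\|f\|_{2}=\{E[f(z_{i})^{2}]\}^{1/2}$, and $C$ is a positive constant,
free of $n$ and $K$, whose value may change between appearances.

Divide the sample into folds $I_{1},\ldots,I_{L}$, and divide the complement of
each $I_{\ell}$ into two training sets $\hat{I}_{\ell}$ and $\tilde{I}_{\ell}$.
Let $\hat{\gamma}_{\ell}$ be the least squares fit of $y_{i}$ on $p(x_{i})$ in
$\hat{I}_{\ell}$, and $\tilde{\mu}_{\ell}$ the fit of $a_{i}$ on $p(x_{i})$ in
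$\tilde{I}_{\ell}$. Let $\bar{D}_{\ell}$, $\hat{D}_{\ell}$, $\tilde{D}_{\ell}$
be the $n\times n$ diagonal matrices of indicators for $I_{\ell}$,
$\hat{I}_{\ell}$, $\tilde{I}_{\ell}$. The matrices that turn training responses
into predictions on $I_{\ell}$ are
\[
\hat{S}_{\ell}=\bar{D}_{\ell}P(P^{T}\hat{D}_{\ell}P)^{-}P^{T}\hat{D}_{\ell},
\qquad
\tilde{S}_{\ell}=\bar{D}_{\ell}P(P^{T}\tilde{D}_{\ell}P)^{-}P^{T}\tilde{D}_{\ell},
\]
where the minus sign denotes a generalized inverse. Stacking the data in
$n\times1$ vectors $a$ and $y$, the DCDR estimator is
\begin{equation}
\frac{1}{n}\sum_{\ell=1}^{L}\sum_{i\in I_{\ell}}
[a_{i}-\tilde{\mu}_{\ell}(x_{i})][y_{i}-\hat{\gamma}_{\ell}(x_{i})]
=\frac{a^{T}My}{n},\quad
M=\sum_{\ell=1}^{L}(\bar{D}_{\ell}-\tilde{S}_{\ell})^{T}
(\bar{D}_{\ell}-\hat{S}_{\ell}). \label{M}
\end{equation}
The matrix $M$ depends only on $X$. All that we need to know about it is that
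\begin{equation}
M_{ii}=1\text{ for all }i,\qquad MP=M^{T}P=0,\qquad
\operatorname{rank}(M-I)\leq CK,\qquad\|M\|\leq C. \label{four}
\end{equation}
The following result holds for any regressors and any matrix with these
properties.

\begin{stmt}{Lemma 1}
Suppose that $Var(a_{i}|x_{i})$ and $Var(y_{i}|x_{i})$ are bounded, and that
$\|\mu_{0}-p^{T}c_{a}\|_{2}\leq b_{a}$ and
$\|\gamma_{0}-p^{T}c_{y}\|_{2}\leq b_{y}$ for some nonrandom $c_{a}$, $c_{y}$,
$b_{a}$, $b_{y}$, which may depend on $n$. If $M$ is a function of $X$ that
satisfies equation (\ref{four}) with probability approaching one, then
\[
\frac{a^{T}My}{\sqrt{n}}=\frac{1}{\sqrt{n}}\sum_{i=1}^{n}
[a_{i}-\mu_{0}(x_{i})][y_{i}-\gamma_{0}(x_{i})]
+O_{p}\left(\sqrt{n}b_{a}b_{y}+b_{a}+b_{y}+\sqrt{\frac{K}{n}}\right).
\]
\end{stmt}

This result isolates the contribution of double cross-fitting. The usual
residual matrix $I-P(P^{T}P)^{-1}P^{T}$ has the last three properties in
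equation (\ref{four}), but its trace is $n-K$. That leaves a bias
$\sum_{i}(M_{ii}-1)Cov(a_{i},y_{i}|x_{i})/\sqrt{n}$, which can be of order
$K/\sqrt{n}$. Cross-fitting with a common training set also fails the first
property, because $\hat{S}_{\ell}^{T}\hat{S}_{\ell}$ contributes to the
diagonal. With disjoint training sets that product becomes
$\tilde{S}_{\ell}^{T}\hat{S}_{\ell}$, whose diagonal is zero.

\section{Spline Estimators of Linear Functionals}

The general parameter in NR is $\beta_{0}=E[m(z_{i},\gamma_{0})]$, where
$m(z,\gamma)-m(z,0)$ is linear in the function $\gamma$. The expected
conditional covariance has $m(z,\gamma)=a[y-\gamma(x)]$. Means with data
missing at random and weighted average derivatives also take this form. We
number the assumptions as NR do. Of these, the main theorem needs only
Assumptions 2, 3, and 5.

\begin{stmt}{Assumption 1}
Some $\alpha_{0}(x)$ with $\|\alpha_{0}\|_{2}<\infty$ satisfies
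$E[m(z_{i},\gamma)-m(z_{i},0)]=E[\alpha_{0}(x_{i})\gamma(x_{i})]$ whenever
$\|\gamma\|_{2}<\infty$.
\end{stmt}

The influence function is then
\begin{equation}
\psi(z)=m(z,\gamma_{0})-\beta_{0}+\alpha_{0}(x)[y-\gamma_{0}(x)]. \label{psi}
\end{equation}
Let $v(z)$ have components $m(z,p_{k})-m(z,0)$, so that $E[v]=E[p\alpha_{0}]$.
Here and below we omit arguments when no confusion can arise. For a given fold
let $\bar{F}$, $\hat{F}$, $\tilde{F}$ denote averages over $I_{\ell}$,
$\hat{I}_{\ell}$, $\tilde{I}_{\ell}$. Let $\bar{n}_{\ell}$, $\hat{n}_{\ell}$,
$\tilde{n}_{\ell}$ be the sizes of these sets and $\bar{\Sigma}$,
$\hat{\Sigma}$, $\tilde{\Sigma}$ the corresponding averages of $pp^{T}$. The
first step estimators are
\[
\hat{\gamma}_{\ell}=p^{T}\hat{\delta},\quad
\hat{\delta}=\hat{\Sigma}^{-}\hat{F}\{py\},\qquad
\tilde{\alpha}_{\ell}=p^{T}\tilde{\delta}_{\alpha},\quad
\tilde{\delta}_{\alpha}=\tilde{\Sigma}^{-}\tilde{F}\{v\}.
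\]
The cross-fit plug-in and DCDR estimators are, respectively,
\begin{equation}
\hat{\beta}=\sum_{\ell=1}^{L}\frac{\bar{n}_{\ell}}{n}
\bar{F}\{m(z,\hat{\gamma}_{\ell})\},\qquad
\tilde{\beta}=\sum_{\ell=1}^{L}\frac{\bar{n}_{\ell}}{n}
\bar{F}\{m(z,\hat{\gamma}_{\ell})+\tilde{\alpha}_{\ell}(x)[y-\hat{\gamma}_{\ell}(x)]\}.
\label{est}
\end{equation}

\begin{stmt}{Assumption 2}
$L$ is fixed, and every fold and training set is nonrandom with at least $n/C$
elements. For the plug-in estimator $\hat{I}_{\ell}$ is the whole complement of
$I_{\ell}$, there is no $\tilde{I}_{\ell}$, and the fold sizes differ by at
most one.
\end{stmt}

\begin{stmt}{Assumption 3}
$p(x)=t\,q(w)$ for functions $t$ and $w$ of $x$, where i) $w_{i}$ has support
$[0,1]^{r}$ and a density between $1/C$ and $C$ there; ii) $q$ consists of
tensor product b-splines of degree $\kappa$ with knot spacings of order
$K^{-1/r}$; iii) these are scaled so that $E[qq^{T}]\geq I/C$ and
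$\sup_{w}\|q(w)\|\leq C\sqrt{K}$; iv) $|t_{i}|\leq C$ and
$E[t_{i}^{2}|w_{i}]\geq1/C$.
\end{stmt}

The multiplier $t$, which NR write as $a$, is one for the conditional
covariance and is the response indicator for missing data. By the Haar basis we
mean the case where $\kappa=0$ and $t\in\{0,1\}$, so that the $p_{k}$ are
multiples of indicators of disjoint cells. This is the form that NR describe in
their Section 2 and use in proving their Lemma A1. For $\kappa=0$ with any
other multiplier we claim only the bounds for general splines.

We call a function of $x$ Holder of order $s$ when it equals $t\,f(w)$, where
$f$ has $\lfloor s\rfloor$ continuous derivatives and those of highest order
satisfy a Holder condition with exponent $s-\lfloor s\rfloor$. For such $f$ the
classical approximation theorem for splines (see Schumaker, 2007, Chapter 12)
provides a vector $c$ with
\begin{equation}
\sup_{w\in[0,1]^{r}}|f(w)-q(w)^{T}c|\leq CK^{-\min\{s,\kappa+1\}/r}.
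\label{approx}
\end{equation}
Accordingly, in equation (\ref{goal}) we take
$\zeta_{\gamma}=\min\{s_{\gamma},\kappa+1\}/r$ and
$\zeta_{\alpha}=\min\{s_{\alpha},\kappa+1\}/r$, where $s_{\gamma}$ and
$s_{\alpha}$ are the Holder orders of the two nuisance functions.

\begin{stmt}{Assumption 4}
$\gamma_{0}$ is Holder of order $s_{\gamma}>0$ and $\alpha_{0}$ is Holder of
order $s_{\alpha}>0$.
\end{stmt}

\begin{stmt}{Assumption 5}
$Var(y_{i}|x_{i})$ is bounded, and $K\rightarrow\infty$ with
$K\ln(K)/n\rightarrow0$.
\end{stmt}

Let $\Sigma=E[pp^{T}]$, and let $\gamma_{K}=p^{T}\delta$ and
$\alpha_{K}=p^{T}\delta_{\alpha}$ be the mean square projections of
$\gamma_{0}$ and $\alpha_{0}$ on $p$. By equation (\ref{approx}),
$\|\gamma_{0}-\gamma_{K}\|_{2}\leq CK^{-\zeta_{\gamma}}$ and
$\|\alpha_{0}-\alpha_{K}\|_{2}\leq CK^{-\zeta_{\alpha}}$.

\begin{stmt}{Assumption 6}
$E[vv^{T}]\leq Cd_{K}I$ and
$\|m(\cdot,\gamma_{K})-m(\cdot,\gamma_{0})\|_{2}=O(K^{-\zeta_{m}})$.
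\end{stmt}

This last condition enters the results through
\[
\Delta_{n}^{m}=\sqrt{(1+d_{K})K/n}+K^{-\zeta_{m}}.
\]
Clearly $\Delta_{n}^{m}\leq C\fast$ when $d_{K}$ is bounded and
$\zeta_{m}=\zeta_{\gamma}$.

\section{The Plug-in Estimator}

For general functionals the rates depend on how far the regression of $y$ on
the vector $p(x)$ is from being linear. To measure this let
\[
e=y-\gamma_{K}(x),\qquad\tau_{K}=\big\|E[e|p(x)]\big\|_{2}.
\]
Since $E[e|p]=E[\gamma_{0}-\gamma_{K}|p]$, Jensen's inequality bounds
$\tau_{K}$ by $\|\gamma_{0}-\gamma_{K}\|_{2}$. For the Haar basis $p(x)$
reveals only which cell contains $x$, or else that $t=0$. The normal equations
$E[pe]=0$ say that $e$ has mean zero in each cell, and
$\gamma_{0}=\gamma_{K}=0$ when $t=0$. Therefore
\begin{equation}
\tau_{K}\leq CK^{-\zeta_{\gamma}}\text{ in general},\qquad
\tau_{K}=0\text{ for the Haar basis}. \label{tau}
\end{equation}
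We use $\tau_{K}$ in the following linearization of the spline coefficients.

\begin{stmt}{Lemma 2}
Under Assumptions 1--5, for each fold there is a vector $R$, depending only on
observations in $\hat{I}_{\ell}$, with
$\|R\|=O_{p}(\tau_{K}K\sqrt{\ln(K)}/n)$ and the following property. For any
vector $b$ that depends only on observations outside $\hat{I}_{\ell}$,
\[
\sqrt{n}\,b^{T}\big(\hat{\delta}-\delta-\Sigma^{-1}\hat{F}\{pe\}-R\big)
=O_{p}\big(\sqrt{K/n}\big)\|b\|.
\]
\end{stmt}

Similar linearizations, with the approximation error in the role of $\tau_{K}$,
are used by Belloni et al.\ (2015) and Ichimura and Newey (2017). Conditioning
on cell membership is a standard step for partitioning estimators, as in
Gy\"{o}rfi et al.\ (2002). Combining the two gives one result for splines of
every degree.

\begin{stmt}{Theorem 3}
Under Assumptions 1--6, with $\psi$ from equation (\ref{psi}),
\[
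\sqrt{n}(\hat{\beta}-\beta_{0})=\frac{1}{\sqrt{n}}\sum_{i=1}^{n}\psi(z_{i})
+O_{p}\left(\fast+\Delta_{n}^{m}+\tau_{K}K\sqrt{\frac{\ln(K)}{n}}\right).
\]
\end{stmt}

Substituting $\tau_{K}\leq CK^{-\zeta_{\gamma}}$ gives Theorem 4 of NR.
Substituting $\tau_{K}=0$ gives their Theorem 2, without its remainder term
$K^{-\zeta_{\gamma}}\ln(n)$ and without its condition
$K[\ln(n)]^{2}/n\rightarrow0$.

\section{Partially Linear Projection}

We now come to the main theorem, which does not use the results of Section 4.
Its only ingredient besides Lemma 1 is the following.

\begin{stmt}{Lemma 4}
Under Assumptions 2, 3, and 5, the matrix $M$ of equation (\ref{M}) satisfies
equation (\ref{four}) with probability approaching one.
\end{stmt}

Together with equation (\ref{approx}), Lemmas 1 and 4 already give equation
(\ref{goal}) for the expected conditional covariance, whenever $\gamma_{0}$ and
$\mu_{0}$ are Holder of orders $s_{\gamma}$ and $s_{\alpha}$ and
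$Var(a_{i}|x_{i})$ is bounded.

For the projection let $a_{i}$ be a vector of fixed dimension,
$\eta_{i}=a_{i}-\mu_{0}(x_{i})$, and $H=E[\eta_{i}\eta_{i}^{T}]$. The parameter
$\beta_{0}=H^{-1}E[\eta_{i}y_{i}]$ is the coefficient of $a_{i}$ in the best
mean square predictor of $y_{i}$ of the form $a_{i}^{T}\beta+\lambda(x_{i})$.
That predictor need not equal $E[y_{i}|a_{i},x_{i}]$. Define
\[
u_{i}=y_{i}-a_{i}^{T}\beta_{0},\qquad\lambda_{0}(x)=E[u_{i}|x_{i}=x],\qquad
\varepsilon_{i}=u_{i}-\lambda_{0}(x_{i}).
\]
With $A$ denoting the matrix with rows $a_{i}^{T}$, the estimator in equation
(5.1) of NR is
\[
\tilde{\beta}=(A^{T}MA)^{-1}A^{T}My.
\]

\begin{stmt}{Theorem 5}
Let Assumptions 2, 3, and 5 hold. Suppose that $\lambda_{0}$ is Holder of order
$s_{\gamma}>0$, the components of $\mu_{0}$ are Holder of order $s_{\alpha}>0$,
$H$ is nonsingular, $\Omega=E[\eta_{i}\eta_{i}^{T}\varepsilon_{i}^{2}]$ is
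finite, $Var(a_{i}|x_{i})$ is bounded, and $E[\|a_{i}\|^{4}]<\infty$. Then
\[
\sqrt{n}(\tilde{\beta}-\beta_{0})=\frac{1}{\sqrt{n}}\sum_{i=1}^{n}
H^{-1}\eta_{i}\varepsilon_{i}+O_{p}(\fast).
\]
\end{stmt}

This is Theorem 5 of NR. The last two hypotheses spell out the moment
conditions on $a_{i}$ that their proof invokes. Both hold when $a_{i}$ is
bounded, as in their statement of Assumption 3.

Suppose that $\kappa+1\geq\max\{s_{\gamma},s_{\alpha}\}$ and that
$s_{\gamma}+s_{\alpha}>r/2$, the condition of Robins et al.\ (2009). Taking $K$
of order $n/[\ln(n)]^{2}$ makes $\fast\rightarrow0$. Then $\tilde{\beta}$ is
asymptotically linear with the efficient influence function, and
$\sqrt{n}(\tilde{\beta}-\beta_{0})$ converges in distribution to
$N(0,H^{-1}\Omega H^{-1})$.

\section{The Doubly Robust Estimator}

For a general functional $\tilde{\alpha}_{\ell}$ need not be the regression of
an observed variable on $p(x)$, so Lemma 1 does not apply. Lemma 2 can be used
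in its place, because double cross-fitting makes the vector that multiplies
$\hat{\delta}-\delta$ independent of the observations in $\hat{I}_{\ell}$.

\begin{stmt}{Theorem 6}
Under Assumptions 1--6, with $\psi$ from equation (\ref{psi}) and
$\tilde{\beta}$ from equation (\ref{est}),
\[
\sqrt{n}(\tilde{\beta}-\beta_{0})=\frac{1}{\sqrt{n}}\sum_{i=1}^{n}\psi(z_{i})
+O_{p}\left(\fast+\Delta_{n}^{m}
+\tau_{K}\sqrt{1+d_{K}}\,\frac{K^{2}\ln(K)}{n^{3/2}}\right).
\]
\end{stmt}

With $\tau_{K}\leq CK^{-\zeta_{\gamma}}$ this is Theorem 8 of NR, and the last
step of our proof is a condensed form of theirs. With $\tau_{K}=0$ it is their
Theorem 7, again without the condition $K[\ln(n)]^{2}/n\rightarrow0$. Comparing
with Theorem 3, the plug-in and DCDR estimators have the same remainder bound
for the Haar basis.

\section{Appendix}

We first prove Lemmas 1 and 4 and Theorem 5. We use repeatedly the conditional
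Markov inequality, by which a random variable is $O_{p}(c_{n})$ if its
conditional second moment is $O_{p}(c_{n}^{2})$.

\pf{Lemma 1} Write $a=Pc_{a}+\rho_{a}+\eta$ and
$y=Pc_{y}+\rho_{y}+\varepsilon$, where $\eta_{i}=a_{i}-\mu_{0}(x_{i})$ and, in
this proof, $\varepsilon_{i}=y_{i}-\gamma_{0}(x_{i})$. The vectors $\rho_{a}$
and $\rho_{y}$ are functions of $X$, with $\|\rho_{a}\|=O_{p}(\sqrt{n}b_{a})$
and $\|\rho_{y}\|=O_{p}(\sqrt{n}b_{y})$. Condition on an $X$ for which equation
(\ref{four}) holds, and let $N=M-I$. Because $MP=M^{T}P=0$,
\[
a^{T}My-\eta^{T}\varepsilon=\rho_{a}^{T}M\rho_{y}+\rho_{a}^{T}M\varepsilon
+\eta^{T}M\rho_{y}+\eta^{T}N\varepsilon.
\]
The first term is at most $C\|\rho_{a}\|\|\rho_{y}\|$ in absolute value. Given
$X$, the pairs $(\eta_{i},\varepsilon_{i})$ are independent with mean zero and
bounded variances. Hence the next two terms have conditional second moments at
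most $C\|\rho_{a}\|^{2}$ and $C\|\rho_{y}\|^{2}$. Since $N$ has a zero
diagonal, the last term is $\sum_{i\neq j}N_{ij}\eta_{i}\varepsilon_{j}$. Two of
its summands are orthogonal unless they involve the same pair of observations,
so
\[
E[(\eta^{T}N\varepsilon)^{2}|X]\leq C\sum_{i\neq j}(N_{ij}^{2}+|N_{ij}N_{ji}|)
\leq C\sum_{i,j}N_{ij}^{2}\leq C\operatorname{rank}(N)\|N\|^{2}\leq CK.
\]
The four terms are thus $O_{p}(nb_{a}b_{y})$, $O_{p}(\sqrt{n}b_{a})$,
$O_{p}(\sqrt{n}b_{y})$, and $O_{p}(\sqrt{K})$. Divide by $\sqrt{n}$. \QED

\bigskip

The next result is standard for local bases; see, e.g., Cattaneo, Farrell, and
Feng (2020). We prove it from Bernstein's inequality (Boucheron, Lugosi, and
Massart, 2013, Chapter 2). That inequality says that an average of $n$ i.i.d.\
mean zero variables, bounded by $B$ and with variance at most $\sigma^{2}$,
exceeds $\xi$ in absolute value with probability at most
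$2\exp\{-n\xi^{2}/(2\sigma^{2}+2B\xi/3)\}$.

\begin{stmt}{Lemma A1}
Under Assumptions 2, 3, and 5, $I/C\leq\Sigma\leq CI$, and each of
$\bar{\Sigma}$, $\hat{\Sigma}$, $\tilde{\Sigma}$ differs from $\Sigma$ by
$O_{p}(\sqrt{K\ln(K)/n})$ in operator norm.
\end{stmt}

Proof: First, $\Sigma=E[E[t^{2}|w]qq^{T}]\geq I/C$. Each b-spline is supported
on at most $(\kappa+1)^{r}$ adjacent cells. Hence $p_{j}$, which is bounded by
$C\sqrt{K}$, is nonzero with probability at most $C/K$, and $p_{j}p_{k}$
vanishes identically for all but $C$ values of $k$. The symmetric matrices
$\Sigma$ and $\hat{\Sigma}-\Sigma$ therefore have at most $C$ nonzero entries
per row, so the norm of each is at most $C$ times its largest absolute entry.
Also $E[|p_{j}p_{k}|]\leq C$, $|p_{j}p_{k}|\leq CK$, and
$E[p_{j}^{2}p_{k}^{2}]\leq CK$. The first bound gives $\|\Sigma\|\leq C$. The
other two, with Bernstein's inequality and a union bound, give
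\[
\Pr(\|\hat{\Sigma}-\Sigma\|>\xi)\leq CK\exp\{-n\xi^{2}/(CK)\},\qquad0<\xi\leq1.
\]
Take $\xi$ to be a large multiple of $\sqrt{K\ln(K)/n}$. The same argument
applies to $\bar{\Sigma}$ and $\tilde{\Sigma}$. \QED

\pf{Lemma 4} Multiplying out equation (\ref{M}) and using
$\sum_{\ell}\bar{D}_{\ell}=I$,
\[
M-I=\sum_{\ell=1}^{L}\big(\tilde{S}_{\ell}^{T}\hat{S}_{\ell}-\hat{S}_{\ell}
-\tilde{S}_{\ell}^{T}\big).
\]
The three matrices in a summand have rank at most $K$, so
$\operatorname{rank}(M-I)\leq3LK$. Their nonzero entries lie in
$\tilde{I}_{\ell}\times\hat{I}_{\ell}$, $I_{\ell}\times\hat{I}_{\ell}$, and
$\tilde{I}_{\ell}\times I_{\ell}$. None of these sets meets the diagonal, so
$M_{ii}=1$. By Lemma A1, with probability approaching one the eigenvalues of
$\bar{\Sigma}$, $\hat{\Sigma}$, $\tilde{\Sigma}$ lie in $[1/C,C]$ for every
fold. In that event $\hat{S}_{\ell}P=\tilde{S}_{\ell}P=\bar{D}_{\ell}P$, so
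$MP=M^{T}P=0$ by equation (\ref{M}). In the same event
\[
\|\hat{S}_{\ell}\|^{2}=\|\hat{S}_{\ell}\hat{S}_{\ell}^{T}\|
=\|\bar{D}_{\ell}P(P^{T}\hat{D}_{\ell}P)^{-1}P^{T}\bar{D}_{\ell}\|
\leq\frac{\bar{n}_{\ell}}{\hat{n}_{\ell}}\|\bar{\Sigma}\|\|\hat{\Sigma}^{-1}\|
\leq C,
\]
and likewise $\|\tilde{S}_{\ell}\|\leq C$, so that $\|M\|\leq C$. \QED

\pf{Theorem 5} Let $\hat{H}=A^{T}MA/n$ and $u=y-A\beta_{0}$. Note that
$Var(u_{i}|x_{i})$ is bounded. By Lemma 4 and equation (\ref{approx}) we may
apply Lemma 1 to a column of $A$ paired with $u$, and to any two columns of
$A$. This gives
\[
\frac{A^{T}Mu}{\sqrt{n}}=\frac{1}{\sqrt{n}}\sum_{i=1}^{n}\eta_{i}\varepsilon_{i}
+O_{p}(\fast),\qquad
\hat{H}=\frac{1}{n}\sum_{i=1}^{n}\eta_{i}\eta_{i}^{T}+O_{p}(c_{n})=H+O_{p}(c_{n}),
\]
where $c_{n}=K^{-2\zeta_{\alpha}}+n^{-1/2}$ and the last equality uses the
fourth moment of $a_{i}$. As $c_{n}\rightarrow0$, $\hat{H}$ is nonsingular with
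probability approaching one and $\hat{H}^{-1}=H^{-1}+O_{p}(c_{n})$. The
definition of $\beta_{0}$ gives $E[\eta_{i}\varepsilon_{i}]=0$, so
$\sum_{i}\eta_{i}\varepsilon_{i}/\sqrt{n}=O_{p}(1)$ because $\Omega$ is finite.
Now substitute into
$\sqrt{n}(\tilde{\beta}-\beta_{0})=\hat{H}^{-1}A^{T}Mu/\sqrt{n}$ and use
$c_{n}\leq\fast$. \QED

\bigskip

This completes the proof of the main theorem. For general functionals we need
one more known property of splines, for which see Huang (2003). We include a
proof, which uses the decay of inverses of band matrices as in Demko (1977).

\begin{stmt}{Lemma A2}
Under Assumptions 1--5, $|\gamma_{K}(x)|\leq C$ and $|\alpha_{K}(x)|\leq C$.
\end{stmt}

Proof: Let $B=I-\Sigma/\|\Sigma\|$. By Lemma A1, $\|B\|\leq\theta$ for a
constant $\theta<1$, and $\Sigma^{-1}=\|\Sigma\|^{-1}\sum_{j\geq0}B^{j}$. Index
the tensor product b-splines by points of $\mathbb{Z}^{r}$. Since $B$ links
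only indices within a bounded distance, a row of $B^{j}$ has at most
$C(j+1)^{r}$ nonzero entries, each at most $\theta^{j}$ in absolute value. Thus
the absolute row sums of $\Sigma^{-1}$ are bounded. Because $\gamma_{0}$ is
bounded and $E[|p_{k}|]\leq C/\sqrt{K}$, the entries of
$\delta=\Sigma^{-1}E[p\gamma_{0}]$ are at most $C/\sqrt{K}$ in absolute value.
Finally, $\sum_{k}|p_{k}(x)|\leq C\sqrt{K}$, as only $C$ terms are nonzero. This
bounds $\gamma_{K}$, and $\alpha_{K}$ is handled in the same way. \QED

\bigskip

From here on we replace $p$ by $\Sigma^{-1/2}p$, so that $\Sigma=I$. By Lemma
A1 this changes norms only by bounded factors. It leaves $\gamma_{K}$,
$\alpha_{K}$, and $\tau_{K}$ unchanged, and also the estimators when the sample
second moment matrices are nonsingular. Identities involving their inverses are
asserted on that event, whose probability tends to one.

\pf{Lemma 2} Let $\rho=E[e|p]$ and $R=(\hat{\Sigma}^{-1}-I)\hat{F}\{p\rho\}$,
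with $R=0$ if $\hat{\Sigma}$ is singular. Since $E[p\rho]=E[pe]=0$ and
$\|p\|^{2}\leq CK$, we have
$E[\|\hat{F}\{p\rho\}\|^{2}]\leq CK\tau_{K}^{2}/n$. Lemma A1 then gives the
bound on $\|R\|$. Next, $\hat{\delta}-\delta=\hat{\Sigma}^{-1}\hat{F}\{pe\}$, so
the quantity to be bounded is
\[
\sqrt{n}\,b^{T}(\hat{\Sigma}^{-1}-I)\hat{F}\{p(e-\rho)\}.
\]
Condition on $b$ and on $p(x_{i})$ for $i\in\hat{I}_{\ell}$. The
$e_{i}-\rho_{i}$ are then independent with mean zero, and their variances are
bounded because $E[e^{2}|x]\leq C$ by Lemma A2. The conditional second moment is
therefore at most
\[
Cb^{T}(\hat{\Sigma}^{-1}-I)\hat{\Sigma}(\hat{\Sigma}^{-1}-I)b
\leq C\|\hat{\Sigma}^{-1}\|\,\|(\hat{\Sigma}-I)b\|^{2}.
\]
To finish, note that $\|\hat{\Sigma}^{-1}\|=O_{p}(1)$ and
\[
E[\|(\hat{\Sigma}-I)b\|^{2}\,|\,b]\leq b^{T}E[\|p\|^{2}pp^{T}]b/\hat{n}_{\ell}
\leq CK\|b\|^{2}/n.\quad\QED
\]

\bigskip

The last two proofs share three simple facts. First, let $V$ be the average,
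over a fold or training set, of a mean zero $K\times1$ function of $z$ with
second moment matrix at most $C\sigma^{2}I$. If $b$ depends only on
observations outside that set, then computing second moments gives
\begin{equation}
\|V\|=O_{p}(\sigma\sqrt{K/n}),\qquad\sqrt{n}\,b^{T}V=O_{p}(\sigma)\|b\|.
\label{cheb}
\end{equation}

Second, let $g=pe$, $h=v-p\alpha_{K}$, and $\sigma_{K}=\sqrt{1+d_{K}}$. Both
$g$ and $h$ have mean zero. By Lemma A2 and Assumption 6, equation (\ref{cheb})
applies to $g$ with $\sigma=1$ and to $h$ with $\sigma=\sigma_{K}$. The
coefficient errors $U=\hat{\delta}-\delta=\hat{\Sigma}^{-1}\hat{F}\{g\}$ and
$W=\tilde{\delta}_{\alpha}-\delta_{\alpha}=\tilde{\Sigma}^{-1}\tilde{F}\{h\}$
thus satisfy
\begin{equation}
\|U\|=O_{p}(\sqrt{K/n}),\qquad\|W\|=O_{p}(\sigma_{K}\sqrt{K/n}). \label{UW}
\end{equation}

Third, let $\psi_{K}(z)=m(z,\gamma_{K})-\beta_{0}+\alpha_{K}e$. Then
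\[
\psi_{K}-\psi=[m(z,\gamma_{K})-m(z,\gamma_{0})]
+(\alpha_{K}-\alpha_{0})(y-\gamma_{0})+\alpha_{K}(\gamma_{0}-\gamma_{K}).
\]
By Assumption 1 the mean of this difference is
$-E[(\alpha_{0}-\alpha_{K})(\gamma_{0}-\gamma_{K})]
=O(K^{-\zeta_{\gamma}-\zeta_{\alpha}})$. By Assumptions 5 and 6 and Lemma A2
its root mean square is
$O(K^{-\zeta_{m}}+K^{-\zeta_{\alpha}}+K^{-\zeta_{\gamma}})$. Consequently
\begin{equation}
\frac{1}{\sqrt{n}}\sum_{i=1}^{n}[\psi_{K}(z_{i})-\psi(z_{i})]
=O_{p}(\fast+\Delta_{n}^{m}). \label{psiK}
\end{equation}

\pf{Theorem 3} With $\Sigma=I$ we have $E[v]=\delta_{\alpha}$ and
$\|\delta_{\alpha}\|\leq\|\alpha_{0}\|_{2}$. For each fold, linearity gives
\[
\bar{F}\{m(z,\hat{\gamma}_{\ell})\}=\bar{F}\{m(z,\gamma_{K})\}
+U^{T}\bar{F}\{v-\delta_{\alpha}\}+\delta_{\alpha}^{T}U.
\]
The middle term is $O_{p}(\Delta_{n}^{m}/\sqrt{n})$ by equations (\ref{cheb})
and (\ref{UW}). By Lemma 2 with $b=\delta_{\alpha}$,
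\[
\sqrt{n}\,\delta_{\alpha}^{T}U=\sqrt{n}\,\hat{F}\{\alpha_{K}e\}
+O_{p}\big(\sqrt{K/n}+\tau_{K}K\sqrt{\ln(K)/n}\big).
\]
Sum over folds with weights $\bar{n}_{\ell}/n$. Each observation lies in $L-1$
training sets, and $\bar{n}_{\ell}/\hat{n}_{\ell}=1/(L-1)+O(1/n)$. Hence
$\alpha_{K}(x_{i})e_{i}$ enters $\sqrt{n}\hat{\beta}$ with a nonrandom
coefficient $[1+O(1/n)]/\sqrt{n}$, uniformly in $i$. These variables are
independent with mean zero and bounded variance, so replacing the coefficients
by $1/\sqrt{n}$ changes the sum by $O_{p}(1/n)$. The leading term of
$\sqrt{n}(\hat{\beta}-\beta_{0})$ is now $\sum_{i}\psi_{K}(z_{i})/\sqrt{n}$, and
equation (\ref{psiK}) finishes the proof. \QED

\pf{Theorem 6} For each fold, substituting
$\hat{\gamma}_{\ell}=\gamma_{K}+p^{T}U$ and
$\tilde{\alpha}_{\ell}=\alpha_{K}+p^{T}W$ gives
\[
\bar{F}\{m(z,\hat{\gamma}_{\ell})+\tilde{\alpha}_{\ell}(x)[y-\hat{\gamma}_{\ell}(x)]\}
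-\beta_{0}=\bar{F}\{\psi_{K}\}+U^{T}\bar{F}\{h\}+W^{T}\bar{F}\{g\}
-U^{T}\bar{\Sigma}W.
\]
The two middle terms are $O_{p}(\Delta_{n}^{m}/\sqrt{n})$ by equations
(\ref{cheb}) and (\ref{UW}). With $R$ from Lemma 2, split the last term as
\[
\sqrt{n}\,U^{T}\bar{\Sigma}W=\sqrt{n}(U-R)^{T}\bar{\Sigma}W
+\sqrt{n}\,R^{T}\bar{\Sigma}\tilde{F}\{h\}
+\sqrt{n}\,R^{T}\bar{\Sigma}(\tilde{\Sigma}^{-1}-I)\tilde{F}\{h\},
\]
and recall that $\|\bar{\Sigma}\|=O_{p}(1)$. The vector $b=\bar{\Sigma}W$ does
not depend on observations in $\hat{I}_{\ell}$. By Lemma 2 and equation
(\ref{cheb}) for $\hat{F}\{g\}$, the first piece is
$O_{p}(1)\|W\|=O_{p}(\Delta_{n}^{m})$. The vector $\bar{\Sigma}R$ does not
depend on observations in $\tilde{I}_{\ell}$. By equation (\ref{cheb}) the
second piece is $O_{p}(\sigma_{K})\|R\|$, which is $O_{p}(\Delta_{n}^{m})$
because $\|R\|=o_{p}(\sqrt{K/n})$. Bounding the third piece by a product of
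norms shows that it is
\[
O_{p}\left(\sqrt{n}\cdot\frac{\tau_{K}K\sqrt{\ln(K)}}{n}\cdot
\sqrt{\frac{K\ln(K)}{n}}\cdot\sigma_{K}\sqrt{\frac{K}{n}}\right)
=O_{p}\left(\tau_{K}\sigma_{K}\frac{K^{2}\ln(K)}{n^{3/2}}\right).
\]
Sum over folds with weights $\bar{n}_{\ell}/n$ and apply equation
(\ref{psiK}). \QED

\bigskip

\begin{center}
\textbf{REFERENCES}
\end{center}

\setlength{\parindent}{-.5cm}\setlength{\leftskip}{.5cm}\setlength{\parskip}{.1cm}

\textsc{Angrist, J.D., G.W. Imbens, and A.B. Krueger} (1999): ``Jackknife
Instrumental Variables Estimation,'' \textit{Journal of Applied Econometrics}
14, 57--67.

\textsc{Belloni, A., V. Chernozhukov, D. Chetverikov, and K. Kato} (2015):
``Some New Asymptotic Theory for Least Squares Series: Pointwise and Uniform
Results,'' \textit{Journal of Econometrics} 186, 345--366.

\textsc{Boucheron, S., G. Lugosi, and P. Massart} (2013):
\textit{Concentration Inequalities}, Oxford University Press.

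\textsc{Cattaneo, M.D., M.H. Farrell, and Y. Feng} (2020): ``Large Sample
Properties of Partitioning-Based Series Estimators,'' \textit{Annals of
Statistics} 48, 1718--1741.

\textsc{Cattaneo, M.D., M. Jansson, and W.K. Newey} (2018): ``Alternative
Asymptotics and the Partially Linear Model with Many Regressors,''
\textit{Econometric Theory} 34, 277--301.

\textsc{Chao, J.C., N.R. Swanson, J.A. Hausman, W.K. Newey, and T. Woutersen}
(2012): ``Asymptotic Distribution of JIVE in a Heteroskedastic IV Regression
with Many Instruments,'' \textit{Econometric Theory} 28, 42--86.

\textsc{Chao, J.C., N.R. Swanson, and T. Woutersen} (2023): ``Jackknife
Estimation of a Cluster-Sample IV Regression Model with Many Weak
Instruments,'' \textit{Journal of Econometrics} 235, 1747--1769.

\textsc{Demko, S.} (1977): ``Inverses of Band Matrices and Local Convergence of
Spline Projections,'' \textit{SIAM Journal on Numerical Analysis} 14, 616--619.

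\textsc{Donald, S.G. and W.K. Newey} (1994): ``Series Estimation of Semilinear
Models,'' \textit{Journal of Multivariate Analysis} 50, 30--40.

\textsc{Fisher, A. and V. Fisher} (2023): ``Three-way Cross-Fitting and
Pseudo-Outcome Regression for Estimation of Conditional Effects and other
Linear Functionals,'' arXiv:2306.07230.

\textsc{Gy\"{o}rfi, L., M. Kohler, A. Krzy\.{z}ak, and H. Walk} (2002):
\textit{A Distribution-Free Theory of Nonparametric Regression}, Springer.

\textsc{Huang, J.Z.} (2003): ``Local Asymptotics for Polynomial Spline
Regression,'' \textit{Annals of Statistics} 31, 1600--1635.

\textsc{Ichimura, H. and W.K. Newey} (2017): ``The Influence Function of
Semiparametric Estimators,'' CEMMAP working paper CWP06/17.

\textsc{Kline, P., R. Saggio, and M. S{\o}lvsten} (2020): ``Leave-Out
Estimation of Variance Components,'' \textit{Econometrica} 88, 1859--1898.

\textsc{McClean, A., S. Balakrishnan, E.H. Kennedy, and L. Wasserman} (2024):
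``Double Cross-fit Doubly Robust Estimators: Beyond Series Regression,''
arXiv:2403.15175.

\textsc{McGrath, S. and R. Mukherjee} (2022): ``Nuisance Function Tuning and
Sample Splitting for Optimally Estimating a Doubly Robust Functional,''
arXiv:2212.14857.

\textsc{Newey, W.K. and J.M. Robins} (2018): ``Cross-Fitting and Fast Remainder
Rates for Semiparametric Estimation,'' arXiv:1801.09138.

\textsc{Robins, J.M., E. Tchetgen Tchetgen, L. Li, and A. van der Vaart}
(2009): ``Semiparametric Minimax Rates,'' \textit{Electronic Journal of
Statistics} 3, 1305--1321.

\textsc{Rudelson, M.} (1999): ``Random Vectors in the Isotropic Position,''
\textit{Journal of Functional Analysis} 164, 60--72.

\textsc{Schumaker, L.L.} (2007): \textit{Spline Functions: Basic Theory}, third
edition, Cambridge University Press.

\end{document}
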